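\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\conn}{\mathbin{\#}}

\title[Sphere Fibrations over Connected Sums: A Short Proof]{A Short Proof of the Decomposition of Sphere Fibrations Pulled Back over Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Chenery and Theriault states that pulling a suitable sphere fibration back over a connected sum of Poincar\'e Duality complexes changes its total space by a connected sum with a gyration. We give a short, elementary proof, valid both integrally and locally. The Whitehead product that accounts for most of the original argument is removed by changing a null homotopy. As a result, the original hypotheses on homology and cup squares are not needed.
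\end{abstract}

\maketitle

\section{Introduction}

A decomposition of a manifold that is found by moving submanifolds often makes sense for Poincar\'e Duality complexes, and after localisation, even though its proof does not. One then looks for the piece of homotopy theory that does the work of the geometry. This paper concerns a decomposition for which that piece turns out to be small.

Let $M$ and $N$ be Poincar\'e Duality complexes of the same dimension. A homotopy fibration over $M$ can be pulled back along the collapse map $p\colon M\conn N\to M$, giving a diagram
\begin{equation}\label{dgm:main}
\begin{tikzcd}[row sep=2.2em, column sep=3em]
F \arrow[r,"\alpha_N"] \arrow[d,equal] & E_N \arrow[r] \arrow[d] & M\conn N \arrow[d,"p"] \\
F \arrow[r,"\alpha"] & E \arrow[r,"g"] & M.
\end{tikzcd}
\end{equation}
The problem is to decide when $E$ is a connected summand of $E_N$, and to identify the other summand.

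For bundles of smooth manifolds, Jeffrey and Selick \cite{JS} showed that the homology of $E_N$ splits as that of a connected sum would. Chenery \cite{Ch} obtained a rational result after looping. When $F$ is a sphere and $\alpha$ is null homotopic, the expected second summand is a \emph{gyration} of $N$. For a manifold, this is the result of a surgery on $\ast\times F\subset N\times F$. Geometric proofs of such a decomposition were given by Duan \cite{Du} for circle bundles and by Huang and Theriault \cite{HT23} for the fibres $S^1$, $S^3$ and $S^7$. The latter authors treated the Hopf fibrations over projective spaces by homotopy theory in \cite{HT25}. Chenery and Theriault \cite{CT26} then gave a general theorem for Poincar\'e Duality complexes, in terms of gyrations $\mathcal{G}^{2k}_{t_\delta}(N)$ twisted by an element $\delta$ of the stable stem $\pi^S_{2k-1}$. Our purpose is to give a short proof of their theorem.

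\subsection*{Assumptions}
We work either integrally or after localising away from any set of primes. In~\eqref{dgm:main}, let $F=S^{2k-1}$ with $k\geq1$, and let $\alpha$ be null homotopic. Let $M$ and $N$ be Poincar\'e Duality complexes of dimension $n\geq4k$, where $M$ is $(2k-1)$-connected and $N$ is simply-connected.

The inequality $n\geq 4k$ is also in force in \cite{CT26}. It only excludes $M\simeq S^{2k}$: the null homotopy for $\alpha$ forces $H_{2k}(M)$ to have positive rank, so duality gives $n=2k$ or $n\geq4k$.

\begin{mainthm}
Under the Assumptions, there is a class $\delta\in\pi^S_{2k-1}$, independent of $N$, such that:
\begin{itemize}
\item[(i)] $E_N\simeq E\conn\mathcal{G}^{2k}_{t_\delta}(N)$;
\item[(ii)] $\alpha_N$ is null homotopic;
\item[(iii)] $\Omega(M\conn N)\simeq S^{2k-1}\times\Omega\big(E\conn\mathcal{G}^{2k}_{t_\delta}(N)\big)$.
\end{itemize}
Once the primes dividing the order of $\pi^S_{2k-1}$ are inverted, \textup{(i)} and \textup{(iii)} hold with the untwisted gyration $\mathcal{G}^{2k}_0(N)$.
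\end{mainthm}

This contains the Main Theorem of \cite{CT26}. There it is also assumed that $H_{2k}(M;\Z)\cong\Z^r$ and, if $r>1$, that $n>4k$ and that $r-1$ basis elements in degree $2k$ have rationally trivial cup squares. None of these conditions is needed, which answers the question raised in \cite[Remark 5.19]{CT26}.

We keep the outline of \cite{CT26}. Let $\widehat E$ be the part of $E$ lying over the complement of the top cell of $M$. Then $E_N$ is a homotopy pushout along a map $\gamma\colon S^{n-1}\vee S^{n+2k-2}\to\widehat E$, and $\widehat E$ splits as a wedge. These two facts are in \cite[Propositions 3.3 and 4.4]{CT26}, and we reprove each in a few lines. The difficulty is that, with respect to the splitting, $\gamma$ may contain a Whitehead product linking the two wedge summands. In \cite[Section 5]{CT26} the map $\gamma$ is fixed and this term is analysed by means of a rational classifying space, a theorem of Beben and Theriault, a coaction and a calculation with triple Whitehead products. That analysis is the source of the extra hypotheses.

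The new observation is that the term never has to be calculated. The map $\gamma$ depends on a null homotopy of the fibre inclusion, and changing the null homotopy adds to $\gamma$ an arbitrary Whitehead product of exactly this kind. So the term can be chosen to be zero. The effect of such a change is classical, going back to G.\,W.~Whitehead \cite{Wh} and Barcus and Barratt \cite{BB}, and the case we need follows directly from the definition of the Whitehead product (Lemma~\ref{lem:whitehead}). No result of \cite{CT26} is assumed.

Section~\ref{sec:gy} recalls connected sums and gyrations. The pushout is constructed in Section~\ref{sec:pushout}, the splitting in Section~\ref{sec:split}, and $\gamma$ is chosen in Section~\ref{sec:gamma}. Section~\ref{sec:proof} deduces the Main Theorem, and Section~\ref{sec:app} specialises it to circle fibrations.

\section{Connected Sums and Gyrations}\label{sec:gy}

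This section fixes definitions and notation. Throughout,
\[
F=S^{2k-1}\qquad\text{and}\qquad m=n+2k-1 .
\]
Let $R\subseteq\Q$ be the ring obtained by inverting the chosen primes, so $R=\Z$ in the integral case. Spaces, including spheres and cells, are $R$-local, and homology and Poincar\'e Duality are taken over $R$. If \eqref{dgm:main} is given integrally but $\alpha$ is only locally null homotopic, we first localise the diagram; its spaces are nilpotent, so the rows remain homotopy fibrations. We use the same symbol for a map and its homotopy class, and write $a\perp b$ for the map out of a wedge with restrictions $a$ and $b$.

\subsection{Connected Sums}
A simply-connected $d$-dimensional Poincar\'e Duality complex $A$ has a cell structure with a single top cell. Write $\overline A$ for the $(d-1)$-skeleton and $f_A\colon S^{d-1}\to\overline A$ for the attaching map. With coefficients in any $R$-module, $\overline A\to A$ is an isomorphism on homology and cohomology in degrees less than $d$, and these groups vanish for $\overline A$ in all other degrees. Duality therefore gives:
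\begin{equation}\label{eq:dim}
\text{if $A$ is $(2k-1)$-connected, $\overline A$ has no homology or cohomology above degree $d-2k$.}
\end{equation}
The connected sum $A\conn B$ of two such complexes is the homotopy cofibre of $f_A+f_B\colon S^{d-1}\to\overline A\vee\overline B$. Equivalently, it is the homotopy pushout of
\begin{equation}\label{eq:connsum}
\overline A\xleftarrow{\ -f_A\ }S^{d-1}\xrightarrow{\ f_B\ }\overline B .
\end{equation}
The collapse map $A\conn B\to A$ is the map of homotopy pushouts induced by $\overline B\to\ast$.

\subsection{Gyrations}
Let $X\rtimes F=(X\times F)/(\ast\times F)$, with quotient map $\rho\colon X\times F\to X\rtimes F$. There is a cofibration
\[
S^{n-1}\xrightarrow{\ i\ }S^{n-1}\rtimes F\xrightarrow{\ q\ }S^{m-1},
\]
and the projection $\pi\colon S^{n-1}\rtimes F\to S^{n-1}$ is a left inverse for $i$. Hence $\pi_*$ and $q_*$ identify $\pi_{m-1}(S^{n-1}\rtimes F)$ with $\pi_{m-1}(S^{n-1})\oplus R$. Let $j$ be the class with $\pi j=0$ and $qj=1$. Then
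\[
i\perp j\colon S^{n-1}\vee S^{m-1}\longrightarrow S^{n-1}\rtimes F
\]
is a homology isomorphism, and so a homotopy equivalence. Given $a\in\pi_{n-1}(X)$ and $b\in\pi_{m-1}(X)$, write
\[
\langle a,b\rangle\colon S^{n-1}\rtimes F\longrightarrow X
\]
for the map whose composites with $i$ and $j$ are $a$ and $b$.

As $n\geq4k\geq 2k+2$, the group $\pi_{m-1}(S^{n-1})$ is stable. It equals $\pi^S_{2k-1}\otimes R$, a quotient of the finite group $\pi^S_{2k-1}$. For $\delta$ in this group, let $t_\delta=1-i\delta q$ be the self-equivalence $\langle i,\,j-i\delta\rangle$ of $S^{n-1}\rtimes F$. Following \cite{CT25,CT26}, the \emph{gyration} $\mathcal{G}^{2k}_{t_\delta}(N)$ is the homotopy pushout of $\pi$ and $(f_N\rtimes1)\circ t_\delta$. It is written $\mathcal{G}^{2k}_0(N)$ when $\delta=0$. Since $\pi$ is the homotopy cofibre of $j$, the gyration is obtained from $\overline N\rtimes F$ by attaching a top cell along
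\begin{equation}\label{eq:phi}
\varphi_\delta\colon S^{m-1}\xrightarrow{\ j-i\delta\ }S^{n-1}\rtimes F\xrightarrow{\ f_N\rtimes1\ }\overline N\rtimes F .
\end{equation}

\section{The Pullback $E_N$ as a Homotopy Pushout}\label{sec:pushout}

In this section we describe $E_N$ as a homotopy pushout, keeping track of the freedom in the gluing map. Take $g$ to be a Hurewicz fibration, put $\widehat E=g^{-1}(\overline M)$, and let $h\colon\widehat E\to E$ be the inclusion.

\begin{lem}\label{lem:conn}
The pair $(E,\widehat E)$ is $(n-1)$-connected, and both $E$ and $\widehat E$ are $(2k-1)$-connected.
\end{lem}

\begin{proof}
The first claim holds because $\pi_*(E,\widehat E)\cong\pi_*(M,\overline M)$. As $\alpha$ is null homotopic, $\pi_*(E)$ injects into $\pi_*(M)$, so $E$ is $(2k-1)$-connected. Since $2k-1\leq n-2$, so is $\widehat E$.
\end{proof}

To match~\eqref{eq:connsum}, orient the characteristic map $\chi\colon D^n\to M$ of the top cell so that it restricts to $-f_M$. As $D^n$ is contractible, there is a map $C\colon D^n\times F\to E$ which covers $\chi$ and is a homotopy equivalence on each fibre.

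\begin{defn}
A \emph{clutching map} is the restriction $c\colon S^{n-1}\times F\to\widehat E$ of any such $C$. A map $\gamma\colon S^{n-1}\rtimes F\to\widehat E$ is \emph{admissible} if $\gamma\rho$ is homotopic to a clutching map.
\end{defn}

Admissible maps exist, since by Lemma~\ref{lem:conn} a clutching map is null homotopic on $\ast\times F$. Note that the definition does not involve $N$.

\begin{prop}\label{prop:pushout}
For every admissible map $\gamma$ and every $N$ there is a homotopy pushout
\[
\begin{tikzcd}[row sep=2.2em, column sep=3.5em]
S^{n-1}\rtimes F \arrow[r,"f_N\rtimes1"] \arrow[d,"\gamma"] & \overline N\rtimes F \arrow[d] \\
\widehat E \arrow[r] & E_N
\end{tikzcd}
\]
whose lower map is the inclusion. In particular, $S^{n-1}\rtimes F\xrightarrow{\gamma}\widehat E\xrightarrow{h}E$ is a homotopy cofibration.
\end{prop}

\begin{proof}
Let $\gamma\rho\simeq c$, where $c$ is the restriction of $C$. Make $f_N$ the inclusion of a subcomplex, and extend the identity of $S^{n-1}$ to a map $\lambda\colon\overline N\to D^n$. Then $M\conn N=\overline M\cup_{S^{n-1}}\overline N$, and $p$ is the identity on $\overline M$ and $\chi\lambda$ on $\overline N$. So the part of $E_N$ over $\overline M$ is $\widehat E$, while $C\circ(\lambda\times1)$ gives a fibre homotopy trivialisation over $\overline N$ extending the one given by $c$ over $S^{n-1}$. Mather's Cube Lemma \cite[Theorem 25]{Ma} says that pulling a fibration back over a homotopy pushout square gives a homotopy pushout square. Thus $E_N$ is the homotopy pushout of
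\[
\widehat E\xleftarrow{\ c\ }S^{n-1}\times F\xrightarrow{\ f_N\times1\ }\overline N\times F .
\]
Replace $c$ by the homotopic map $\gamma\rho$ and form the pushout in two steps. The pushout of $f_N\times1$ along $\rho$ is $f_N\rtimes1$, so the second step is the asserted square. For the last statement take $N=S^n$, so that $E_N=E$ and $\overline N\rtimes F$ is contractible.
\end{proof}

\section{A Splitting of $\widehat E$}\label{sec:split}

The total space of an $S^{2k-1}$-fibration over an $n$-dimensional Poincar\'e Duality complex is a Poincar\'e Duality complex of dimension $m$ \cite{Qu}. (This holds over any $R$, since by the Thom isomorphism the mapping cylinder of $g$ is a Poincar\'e pair with boundary $E$.) Fix an attaching map $f_E\colon S^{m-1}\to\overline E$ for the top cell of $E$, and let $\iota\colon\overline E\to E$ be the inclusion.

\begin{prop}\label{prop:split}
There is a map $\kappa\colon\overline E\to\widehat E$ with $h\kappa\simeq\iota$. If $\langle a,b\rangle$ is admissible, then
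\[
a\perp\kappa\colon S^{n-1}\vee\overline E\longrightarrow\widehat E
\]
is a homotopy equivalence.
\end{prop}

\begin{proof}
By~\eqref{eq:dim}, $\overline E$ has no homology or cohomology above degree $m-2k=n-1$. The obstructions to compressing $\iota$ into $\widehat E$ lie in the groups $H^\ell(\overline E;\pi_\ell(E,\widehat E))$. These vanish for $\ell\geq n$ by what was just said, and for $\ell<n$ by Lemma~\ref{lem:conn}. So $\kappa$ exists.

Both $S^{n-1}\vee\overline E$ and $\widehat E$ are simply-connected, so it remains to compare their homology. By~\eqref{eq:dim}, $\overline M$ has no homology above degree $n-2k$, so by the Gysin sequence $\widehat E$ has none above degree $n-1$. The same is true of $S^{n-1}\vee\overline E$. For $0<\ell\leq n-1$ we have $\ell<m-1$, so the cofibration in Proposition~\ref{prop:pushout} gives an exact sequence
\[
H_{\ell+1}(E)\longrightarrow H_\ell(S^{n-1})\xrightarrow{\ a_*\ }H_\ell(\widehat E)\xrightarrow{\ h_*\ }H_\ell(E).
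\]
Here $a_*$ is injective, as $H_n(E)\cong H^{2k-1}(E)=0$, and $h_*\kappa_*=\iota_*$ is an isomorphism. Hence $a\perp\kappa$ is an isomorphism on $H_\ell$.
\end{proof}

\section{The Choice of the Map $\gamma$}\label{sec:gamma}

We now choose an admissible map that respects the splitting. The following lemma supplies the necessary freedom. It is a form of Whitehead's description \cite{Wh} of the boundary map in the evaluation fibration $\mathrm{Map}(S^{n-1},X)\to X$; see also \cite{BB}. We include a direct proof.

\begin{lem}\label{lem:whitehead}
Let $X$ be simply-connected, and let $a\in\pi_{n-1}(X)$, $b\in\pi_{m-1}(X)$ and $x\in\pi_{2k}(X)$. Then
\[
\langle a,\,b+[a,x]\rangle\circ\rho\ \simeq\ \langle a,b\rangle\circ\rho\colon\ S^{n-1}\times F\longrightarrow X,
\]
where $[a,x]$ is the Whitehead product.
\end{lem}

\begin{proof}
Localising the source does not change homotopy classes of maps into a local space, so we may use ordinary spheres. Put $P=S^{n-1}\times F$. Pinching a sphere off the top cell gives an action $(v,w)\mapsto v+w$ of $\pi_{m-1}(X)$ on $[P,X]$. It also gives an action on $[S^{n-1}\rtimes F,X]$, compatible with $\rho$, for which $\langle a,0\rangle+w=\langle a,w\rangle$ because $j$ has degree one on the top cell. Therefore
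\[
\langle a,w\rangle\circ\rho\simeq v+w,\qquad\text{where } v=a\pi\rho\colon(y,z)\mapsto a(y).
\]
So it suffices to show that $[a,x]$ lies in the stabiliser of $v$.

The top cell of $P\times I$ is $D^{n-1}\times D^{2k}$, where $D^{2k}=D^{2k-1}\times I$. Regard $x$ as a map $\Sigma F\to X$, and define a map $K$ on the remaining cells of $P\times I$ by
\[
K(y,z,t)=
\begin{cases}
a(y) & \text{if } z=\ast \text{ or } t\in\{0,1\},\\
x(z\wedge t) & \text{if } y=\ast .
\end{cases}
\]
Both formulas give the basepoint where they overlap, and $K$ equals $v$ at both ends. The obstruction to extending $K$ over the top cell is the map $\partial(D^{n-1}\times D^{2k})\to X$ given by $a$ on $D^{n-1}\times\partial D^{2k}$ and by $x$ on $\partial D^{n-1}\times D^{2k}$. Up to sign, this is the definition of $[a,x]$. Replacing $v$ by $v+w$ at the end $t=1$ changes the obstruction by $\pm w$. Hence $v\simeq v+w$ for one of $w=\pm[a,x]$, and so for both, as the stabiliser is a subgroup.
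\end{proof}

\begin{prop}\label{prop:gamma}
There are an admissible map $\gamma$ and a class $\delta\in\pi_{m-1}(S^{n-1})$ for which there is a homotopy pushout
\[
\begin{tikzcd}[row sep=2.2em, column sep=3.5em]
S^{m-1} \arrow[r,"j-i\delta"] \arrow[d,"-f_E"'] & S^{n-1}\rtimes F \arrow[d,"\gamma"] \\
\overline E \arrow[r,"\kappa"] & \widehat E .
\end{tikzcd}
\]
\end{prop}

\begin{proof}
Start with any admissible map $\langle a,b\rangle$.
\smallskip

\textit{Step 1: removing the Whitehead product.} Consider the standard decomposition
\[
\pi_{m-1}(S^{n-1}\vee\overline E)\cong\pi_{m-1}(S^{n-1})\oplus\pi_{m-1}(\overline E)\oplus\pi_m(S^{n-1}\times\overline E,\,S^{n-1}\vee\overline E),
\]
in which the last summand is included by the boundary map. As $\overline E$ is $(2k-1)$-connected, the Hurewicz and K\"unneth Theorems identify that summand with $\pi_{2k}(\overline E)$. A class $x\in\pi_{2k}(\overline E)$ corresponds to the image under $1\times x$ of the top cell of $S^{n-1}\times S^{2k}$, whose boundary is the Whitehead product of $x$ with the inclusion of $S^{n-1}$. So Proposition~\ref{prop:split} gives
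\[
b=a\delta'+\kappa f+[a,\kappa x]
\]
for some $\delta'\in\pi_{m-1}(S^{n-1})$, $f\in\pi_{m-1}(\overline E)$ and $x\in\pi_{2k}(\overline E)$. By Lemma~\ref{lem:whitehead}, the map $\gamma'=\langle a,\,a\delta'+\kappa f\rangle$ is also admissible.
\smallskip

\textit{Step 2: matching $f$ with $-f_E$.} Coning off $a$ in $\widehat E\simeq S^{n-1}\vee\overline E$ leaves $\overline E$, so the homotopy cofibre of $\gamma'$ is $\overline E\cup_fD^m$. By Proposition~\ref{prop:pushout}, $h\kappa\simeq\iota$ therefore extends to a homotopy equivalence $\overline E\cup_fD^m\to E$. Thus $f$, like $-f_E$, is the boundary of a generator of $\pi_m(E,\overline E)\cong R$, and so $uf=-f_E$ for a unit $u\in R$.

Let $\theta$ be a self-equivalence of $F$ of degree $u$. If $c$ is a clutching map then so is $c\circ(1\times\theta)$, and hence $\gamma=\gamma'\circ(1\rtimes\theta)$ is admissible. We have $(1\rtimes\theta)i=i$, and composing with $\pi$ and $q$ shows that $(1\rtimes\theta)j=uj$. Setting $\delta=u\delta'$, we obtain
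\[
\gamma=\langle a,\ a\delta-\kappa f_E\rangle .
\]

\textit{Step 3: the pushout.} Now $\gamma i=a$ and $\gamma\circ(j-i\delta)=\kappa\circ(-f_E)$. So the homotopy equivalences $i\perp(j-i\delta)$ and $a\perp\kappa$ identify $\gamma$ with
\[
1\vee(-f_E)\colon S^{n-1}\vee S^{m-1}\longrightarrow S^{n-1}\vee\overline E,
\]
and identify the horizontal maps in the statement with the inclusions of the second wedge summands. That square is a homotopy pushout.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Take $\gamma$ and $\delta$ from Proposition~\ref{prop:gamma}; they were chosen without reference to $N$. Propositions~\ref{prop:gamma} and~\ref{prop:pushout} give adjacent homotopy pushouts
\[
\begin{tikzcd}[row sep=2.2em, column sep=3.5em]
S^{m-1} \arrow[r,"j-i\delta"] \arrow[d,"-f_E"'] & S^{n-1}\rtimes F \arrow[r,"f_N\rtimes1"] \arrow[d,"\gamma"] & \overline N\rtimes F \arrow[d] \\
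\overline E \arrow[r,"\kappa"] & \widehat E \arrow[r] & E_N .
\end{tikzcd}
\]
Hence $E_N$ is the homotopy pushout of $-f_E$ and the attaching map $\varphi_\delta$ in~\eqref{eq:phi}. By~\eqref{eq:connsum}, this is $E\conn\mathcal{G}^{2k}_{t_\delta}(N)$, proving (i).

The map $\alpha_N$ factors through $\widehat E$, which is $(2k-1)$-connected, and (ii) follows. Consequently the connecting map $\Omega(M\conn N)\to S^{2k-1}$ has a right homotopy inverse. Multiplying this inverse with $\Omega E_N\to\Omega(M\conn N)$ gives a map $S^{2k-1}\times\Omega E_N\to\Omega(M\conn N)$ which is an isomorphism on homotopy groups. Together with (i), this proves (iii).

Finally, enlarge $R$ by inverting the primes that divide the order of $\pi^S_{2k-1}$. The Assumptions still hold, and now $\pi_{m-1}(S^{n-1})=\pi^S_{2k-1}\otimes R=0$. So $\delta=0$ and the gyration is $\mathcal{G}^{2k}_0(N)$.
\end{proof}

\section{An Application}\label{sec:app}

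When $k=1$, we obtain a version of Duan's theorem for Poincar\'e Duality complexes with no restriction on the cohomology ring of the base.

\begin{thm}
Let $M$ and $N$ be simply-connected Poincar\'e Duality complexes of dimension $n\geq4$, and let $S^1\to E\to M$ be a homotopy fibration with $E$ simply-connected. Then $E_N\simeq E\conn\mathcal{G}^2_{t_\delta}(N)$ for some $\delta\in\pi^S_1\cong\Z/2\Z$ that is independent of $N$.
\end{thm}

\begin{proof}
The fibre inclusion is null homotopic as $\pi_1(E)=0$, so the Main Theorem applies integrally.
\end{proof}

For example, this covers the fibration $S^1\to S^5\times\C P^2\to\C P^2\times\C P^2$ and any simply-connected $8$-dimensional Poincar\'e Duality complex $N$. Here every nonzero rational class of degree two in the base has a nonzero square, so \cite[Hypothesis 5.10]{CT26} does not hold.

\end{document}
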